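# Bridge spheres of braided satellites, graph knots and algebraic links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved that every non-minimal bridge sphere of a torus knot is perturbed, and that its $n$-bridge spheres are unique. We prove both statements for all graph knots, and their analogues for all torus links and all links of plane curve singularities. The main result is that every unperturbed bridge sphere of a braided satellite of a nontrivial knot comes from the companion, for every braid and every companion. We also treat Whitehead doubles, and show that the theorem on graph knots fails for graph links.

## 1. Introduction

We work in the smooth category. A *bridge sphere* for a link $L\subset S^3$ is a co-oriented sphere, transverse to $L$, that cuts $(S^3,L)$ into two trivial tangles. Let $\mathcal B(L)$ be the set of bridge spheres up to isotopy through spheres transverse to $L$. Write $\sigma\ge\tau$ if $\sigma$ is obtained from $\tau$ by zero or more perturbations (called stabilizations in [Oz]). The minimal elements are the *unperturbed* classes.

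Following [OT], call $L$ *destabilizable* if every unperturbed bridge sphere realizes the bridge number $b(L)$. Two bridge spheres of a knot are *equivalent* if a diffeomorphism of $S^3$ preserving the knot and all orientations carries one to the other.

### Previous results

- Otal showed that the unknot and 2-bridge knots are destabilizable [Ot1, Ot2].
- Ozawa [Oz] showed that torus knots are destabilizable and have a unique $n$-bridge sphere for each $n\ge b(K)$. Zupan [Z2] classified their bridge surfaces of positive genus, which we do not consider.
- Zupan [Z1] treated cable knots of a knot $J$ whose exterior contains **no essential meridional planar surface**. If $J$ is destabilizable, so is the cable, and the cable has no more minimal bridge positions than $J$. This covers iterated torus knots and iterated cables of 2-bridge knots.
- Lee [Le] showed, without that hypothesis, that the **$(2,2q)$-cable links** of a destabilizable knot are destabilizable.
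- Not every knot is destabilizable [OT, JKOT]. For $3<a<b$, Pongtanapaisan and Rodman [PR] gave $a$-bridge links with an unperturbed $b$-bridge sphere.

These positive results do not cover, for example, the $(2,1)$-cable of the granny knot, general torus links, or hyperbolic braid patterns.

### New results

A *closed braid* in $V=S^1\times D^2$ is a nonempty link in the interior of $V$ transverse to the *fibres* $\{\theta\}\times D^2$. The *$(p,q)$-cable*, $p\ge1$, lies on a concentric torus and has total class $p$ preferred longitudes plus $q$ meridians. We allow $\gcd(p,q)>1$.

**Theorem A.** *Let $C$ be a component of a link $J$, with tubular neighbourhood $V$. Let $L$ be obtained by replacing $C$ with a closed braid $P\subset V$. Suppose that*

1. *$C$ is knotted, or*
2. *$P$ is a $(p,q)$-cable with $|q|\ge p$, possibly together with the core $C$.*

*Then every bridge sphere of $L$ is obtained, by isotopy and perturbations, from a bridge sphere of $J$ that meets $V$ in fibres. In particular, $L$ has at most as many unperturbed classes as $J$.*

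**Theorem B.** *Each of the following links has exactly one unperturbed bridge sphere up to isotopy:*

- *a torus link $T(p,q)$ with $pq\neq0$, together with zero, one or both cores of the Heegaard solid tori;*
- *the link of a reduced plane curve singularity.*

*Hence two bridge spheres of such a link are isotopic if and only if they have the same number of bridges on each component.*

Let $\mathcal G$ be the smallest class of knots that contains the nontrivial torus knots and is closed under connected sums and braided satellites. It contains all nontrivial *graph knots* (knots whose exterior is a graph manifold), since these arise from the unknot by cabling and summing [Go, So].

**Theorem C.** *Every $K\in\mathcal G$ is destabilizable and has exactly one $n$-bridge sphere up to equivalence for each $n\ge b(K)$.*

**Theorem D.** *If $J$ is a nontrivial destabilizable knot, then every braided satellite of $J$ (knot or link) and every twisted Whitehead double of $J$ is destabilizable. So is every knot built from nontrivial torus knots and 2-bridge knots by these operations and connected sums.*

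**Theorem E.** *For all $3\le a<b$ there is a two-component link with graph manifold exterior that has exactly two unperturbed bridge spheres up to isotopy, with $a$ and $b$ bridges.*

Thus Theorem C does not extend to graph links. The inequality in Theorem A(2) is also needed: for $0<|q|<p$, the $(p,q)$-cable of the unknot has a bridge sphere with fewer than $p$ bridges.

### Method and credit

We simplify surfaces with the moves of Schubert [Sb] and Schultens [Sc], including her Pop Over Lemma; these are also used in [Oz, Z1]. We track the isotopy class of the bridge sphere through the moves by a genus-zero form of amalgamation (Lemma 2.2). This removes the need for strong irreducibility, which is the source of Zupan's hypothesis. Lemma 4.1 is a Morse-theoretic form of results of Hayashi and Shimokawa [HS1, HS2], and we prove it directly. Unknotted companions are handled by doubling the cable across the torus and then using Sturm's observation that heat flow creates no zeros.

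## 2. Perturbations and height functions

A *kink* of a sphere $S$ is a ball in which $S$ is the plane $z=0$ and $L$ is the curve $(x,0,x^3-x)$. To *perturb* $S$ is to insert a kink near a point of $S\cap L$. Removing a kink from a bridge sphere leaves a bridge sphere, since it deletes one small arc from each tangle. The next lemma is well known.

**Lemma 2.1.** *The class of a perturbation of $S$ depends only on the class of $S$ and the component $C$ on which it is made. If a bridge sphere $S$ has a kink on $C$, then any three consecutive points of $S\cap C$ are the punctures of a kink.*

*Proof.* Let $y,y'$ be the ends of a bridge. Near a bridge disc, perturbing at $y$ or at $y'$ gives the same picture: a planar M-shaped arc meeting the sphere in four points. The first three lie in a kink, and so do the last three. Both claims follow by proceeding along $C$. ∎

Perturbations on different components commute. Deleting components of $L$ gives order-preserving maps $\mathcal B(L)\to\mathcal B(L')$.

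A *height function* for $L$ is a Morse function $f$ on $S^3$ with exactly two critical points (the north and south *poles*), both off $L$, such that $f|_L$ is Morse. Maxima of $f|_L$ may lie below minima. Every bridge sphere is a level of a height function separating the maxima from the minima.

**Lemma 2.2.** *Each height function $f$ determines a class $[f]\in\mathcal B(L)$ such that:*

1. *if a level $S$ has all maxima of $f|_L$ above it and all minima below it, then $[f]=[S]$;*
2. *$[f]$ is constant along paths of height functions;*
3. *a birth of two critical points on $L$ changes $[f]$ by a perturbation.*

*Proof.* An *upper tree* $\Gamma_+$ consists of increasing arcs from the maxima of $f|_L$ to the north pole, otherwise disjoint from each other and from $L$. Define a *lower tree* $\Gamma_-$ similarly.

Suppose $\Gamma_+\cap\Gamma_-=\emptyset$. Pull the maxima and minima along the trees, in thin fingers, almost to the poles. This creates no critical points and puts $L$ in bridge position. The middle level is now isotopic, through levels, to the boundary of a polar cap containing the upper finger tips, and also to one containing the lower tips. Undoing the finger moves, we see that $\partial N(\Gamma_+)$ and $\partial N(\Gamma_-)$ are isotopic bridge spheres.

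Any two upper trees miss a common lower tree, by general position. Hence $[f]=[\partial N(\Gamma_+)]$ is well defined, and (1) holds. A small change of $f$ moves $\Gamma_+$ by a small isotopy, which gives (2).

A birth creates a tiny zigzag, which we may take disjoint from the trees. Pull the old critical points along the trees, then slide the zigzag along its strand to the middle level. It becomes a kink, which gives (3). ∎

By (1) and (2), the class $[f]$ is compatible with deleting components.

## 3. Removing saddles

We usually fix $f$ and move $L$, together with any auxiliary surfaces, by an ambient isotopy $\psi_t$. This amounts to the path of functions $f\circ\psi_t$. The isotopy is *neutral* if $f|_L$ stays Morse, and *admissible* if it stays Morse apart from finitely many deaths. Neutral isotopies preserve $[f]$, and admissible ones do not increase it. Between steps we assume general position: $f$ is Morse on the non-level surfaces, and all critical values on them and on $L$ are distinct.

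A *dome* is a disc with boundary in a level $c$ and exactly one interior critical point, a maximum, called its *top*. It cuts $\{f\ge c\}$ into two balls. The one not containing the pole is the *region under* the dome, and meets level $c$ in its *base*. A *bowl* is an upside-down dome. Every statement below has an upside-down version.

Let $X$ be the union of $L$ and the surfaces being moved. We use two neutral moves. Both preserve the singular foliations of the surfaces by level curves.

**Slide.** Let $Y=D^2\times[a,b]$ be embedded with $f(x,t)=t$, and with $\partial D^2\times[a,b]$ disjoint from $X$. Let $\varphi$ be a diffeomorphism of $[a,b]$ that is the identity near the ends. Replace $X\cap Y$ by its image under $\mathrm{id}\times\varphi$. Isotopy extension realizes this by a neutral isotopy.

In particular, the region under a dome disjoint from $L$ can be *emptied*. Take $Y$ just inside the dome, extending slightly below the base, and slide its contents below the base.

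**Pop.** Let $D$ be a dome in a surface $F$. There is an increasing arc from the top of $D$ to the north pole that misses $L$ and crosses $F$ only at local maxima. To find it, go upwards, and when blocked continue upwards along the underside of $F$; this fails only just beneath a local maximum.

Pull the highest of these maxima along the arc in a thin finger and pass it over the pole. In coordinates where $f=\mathrm{const}-|u|^2$, the tip is a flat disc $\{u_1=\delta\}$ and $\delta$ changes sign. The arc can now be continued inside the finger, so we repeat with the next maximum, ending with the top of $D$. This does not move $L$, and puts the pole on the other side of $D$. Thus either of the two balls may be made the region under $D$.

**Lemma 3.1.** *Let $D$ be a dome meeting $L$ in properly embedded arcs, and let $z\in\partial D-L$. After an admissible isotopy of these arcs in $D$, rel boundary, each arc has exactly one critical point and cuts off a disc of $D$ containing neither the top nor $z$.*

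*Proof.* The complement of the top is an annulus foliated by level circles. Suppose both branches from a maximum $x$ of an arc descend monotonically to level $t$. The level arcs between the branches sweep out a disc, the *cap* of $x$ down to $t$. A cap can be emptied by the two-dimensional version of Slide.

If some arc has an interior minimum, choose a consecutive maximum $x$ and minimum $y$ with $f(x)-f(y)$ least. By this choice, the other branch from $x$ descends below $f(y)$. Consider the cap of $x$ down to $f(y)$. The other branch from $y$ does not enter it, since it would then end at a maximum lower than $x$. Empty the cap, then lower $x$ through it and cancel $x$ with $y$. Repeat until each arc has one critical point.

Each arc now bounds a cap based on $\partial D$. If some cap contains $z$, take the outermost such cap and slide the caps outside it below its maximum. Pull that maximum up and over the top of $D$, as in Pop. The arc keeps one critical point, and its cap is now its other side. This reduces the number of caps containing $z$. Repeat. ∎

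The level curve through a saddle is a figure eight. Nearby level curves are two *legs* on one side and one *waist* on the other. An *ear* of a surface is a dome or bowl in it bounded by one loop of such a figure eight.

**Lemma 3.2.** *Let $F$ be one of the following:*

- *a torus disjoint from $L$;*
- *a disc properly embedded in the ball above a level $S$ transverse to $L$, such that $L\cap F$ is a union of arc components of the tangle above $S$.*

*If $F$ has an ear, then an admissible isotopy reduces its number of saddles. The isotopy is neutral if $F\cap L=\emptyset$. In the disc case it takes $S$ to a level.*

*Proof.* Let $D$ be an ear, with saddle $z$. Apply Lemma 3.1 and push the resulting caps across $\partial D-z$ within $F$. Now $L\cap D=\emptyset$.

Suppose $D$ is a dome with boundary at level $c$. Let $D'$ be the level disc bounded by $\partial D$ that does not contain the other loop of the figure eight. Let $B\subset\{f\ge c\}$ be the ball bounded by $D\cup D'$. If $B$ contains the pole, apply Pop, so that $B$ is the region under $D$. Empty $B$. Then lower $D$ across $B$, cancelling its top with $z$. This last isotopy is supported away from $L$.

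Bowls are treated in the same way, except when $F$ is a disc and $B$ contains the south pole. In that case the arc used in Pop crosses $S$. Dent $S$ downwards at the crossing point. Then $S$ consists of a level disc $\Phi$ containing $\partial F$ and $S\cap L$, together with a bowl $D_S$ that misses $L\cup F$ and has its bottom on the arc.

Now Pop and Slide apply with $S$ included in $X$, and they leave $S$ in this form. Cancel the saddle as before. To restore $S$, use Pop to arrange that the region over the bowl $D_S$ has as its base the complement of $\Phi$ in its level. Empty that region and flatten $D_S$ across it. None of this adds critical points to $F$ or $L$. ∎

**Corollary 3.3.** *In the disc case, an admissible isotopy taking $S$ to a level makes $F$ a dome.*

*Proof.* The Reeb graph of $f|_F$ is a tree, which we root at $\partial F$. If there is a saddle, take one farthest from the root. Two of its edges end at extrema, and at most one of these is its waist. So there is an ear, and Lemma 3.2 applies. Repeat until there are no saddles. ∎

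## 4. Level spheres and tori

For $\sigma\in\mathcal B(L)$, a *$\sigma$-level* is a level sphere, transverse to $L$, of a height function $f$ with $[f]\le\sigma$. This property is preserved by isotopy through spheres transverse to $L$.

**Lemma 4.1.** *Let $S$ be a $\sigma$-level.*

1. *If $S$ is a bridge sphere, then $[S]\le\sigma$.*
2. *Let $E$ be a disc with $E\cap S=\partial E$ and $E\cap L=\emptyset$. Let $E'\subset S$ be either disc bounded by $\partial E$. Then $(S-E')\cup E$ is a $\sigma$-level.*

*Proof.* (1) The upper tangle is trivial, so it lies on a properly embedded disc. Make this disc a dome by Corollary 3.3, and apply Lemma 3.1. Each upper arc now has one critical point. Do the same below $S$; this adds no critical points to the upper arcs. Lemma 2.2 gives $[S]\le\sigma$.

(2) Say $E$ lies above $S$. Make it a dome, use Pop to make $E'$ the base of the region under it, and empty that region. The emptying does not move $(S-E')\cup E$. Afterwards this sphere is isotopic to a level in the complement of $L$. ∎

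For the unknot, apply (1) to a level just below the highest maximum. This recovers Otal's theorem: the boundary of a small ball around a point of the unknot is the least element of $\mathcal B$.

Let $V$ be a solid torus with $\partial V\cap L=\emptyset$. A sphere $S$ is *adapted to $V$* if:

- $S\cap V$ is a nonempty union of meridian discs;
- $S$ is a bridge sphere for $C\cup(L-V)$, where $C$ is a core of $V$ crossing each component of $V-S$ in one unknotted arc.

This does not depend on $C$. It is unaffected by replacing the discs with other disjoint discs in $V$ having the same boundaries, since any two such systems are isotopic in $V$ rel boundary.

**Theorem 4.2.** *Let $T\subset S^3-L$ be a torus. Every $\sigma\in\mathcal B(L)$ is represented by a bridge sphere adapted to some solid torus bounded by $T$.*

*Proof.* Choose $f$ with $[f]=\sigma$ so that $T$ has as few saddles as possible. By Lemma 3.2, $T$ has no ear.

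*Step 1: the foliation of $T$.* The Reeb graph is a cycle with trees attached. A saddle off the cycle would give an ear, as in Corollary 3.3. So every saddle lies on the cycle, and its third edge ends at an extremum. That edge is its waist, since there is no ear.

The saddles therefore alternate around the cycle between *upper* saddles, whose waists bound domes, and *lower* saddles, whose waists bound bowls. The two legs of a saddle are joined by a short level arc, its *band*, whose interior misses $T\cup L$.

*Step 2: all bands lie on the same side of $T$.* Otherwise there are an upper saddle $x$ and a lower saddle $y$, adjacent on the cycle, with bands on opposite sides. Put $a=f(y)<b=f(x)$. The monotone annulus of $T$ joining them divides $f^{-1}(a,b)$ into two solid cylinders $Y_x$ and $Y_y$, containing the bands of $x$ and $y$ respectively.

At level $a$, the other loop of the figure eight lies on the $Y_y$ side. So $Y_x$, slightly shrunk, extends below level $a$ to a cylinder whose side misses $T\cup L$. Slide all critical points of $T$ and $L$ in $Y_x$ below $a$. Likewise slide those in $Y_y$ above $b$.

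No critical values now lie between $a$ and $b$. Transported to a common level, the two bands are disjoint, as they lie on opposite sides of $T$. Hence the heights of $x$ and $y$ can be interchanged by an isotopy of $T$ missing $L$. Afterwards the former waist of $y$, which bounds a bowl, is a leg of $x$. This gives an ear, and Lemma 3.2 contradicts minimality.

*Step 3: the solid torus.* Let $W$ be the closed side of $T$ containing the bands, and $V$ the other. Each level curve $c$ belonging to the cycle bounds a level disc $\Delta_c$ whose collar lies in $V$. Along an edge of the cycle these discs sweep out a solid cylinder.

For the legs $c,c'$ of an upper saddle $x$, the discs $\Delta_c$ and $\Delta_{c'}$ are disjoint, because the band joins $c$ to $c'$ from the $W$ side. Together with the annulus of $T$ above $c\cup c'$, they bound a ball $R_x$ above their level. Lower saddles give balls in the same way.

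Glue these cylinders and balls abstractly along their discs. The result is a solid torus $N$ with an immersion into $S^3$ that maps $\partial N$ homeomorphically onto $T$ and a collar of $\partial N$ into $V$. Then $N\cup_TW\to S^3$ is a local homeomorphism of closed connected manifolds. It is a covering, hence a homeomorphism. So $N$ is embedded and equals $V$.

If a pole lies in some $R_x$, apply Pop to the dome or bowl of $x$ to move the pole into $W$. We may thus assume that $V$ lies beneath each maximum of $T$ and above each minimum.

*Step 4: the sphere.* Fix a level $S$. For an upper saddle $x$, take a thin neighbourhood of $R_x$ together with the half-disc between $x$ and its band. Above the level of the band, this is the region under a dome disjoint from $T\cup L$.

An increasing arc in $W$ is never trapped beneath a maximum of $T$. So this auxiliary dome can be extended by a thin finger in $W-L$ almost to the north pole. A Slide under the extended dome raises $x$ above $S$. Do this for each upper saddle in turn, and likewise move the lower saddles below $S$. Now $S\cap V$ is a union of meridian discs, one for each edge of the cycle.

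All maxima of $T$ lie above $S$. Hence every maximum of $L$ can be pulled above $S$ along an increasing arc missing $T$. Similarly pull every minimum below $S$. All these isotopies are neutral, so $S$ is a bridge sphere of class $\sigma$.

Finally, take a curve on $T$ that follows the cycle monotonically between saddles and has one extremum at each saddle. Its push-off into $V$ is a core $C$ crossing each piece of $V-S$ in an unknotted arc. The link $C\cup(L-V)$ has all maxima above $S$ and all minima below. So $S$ is adapted to $V$. ∎

**Corollary 4.3.** *If some $\sigma$-level is adapted to $V$, then there is an adapted $\sigma$-level $S$ such that $(S\cap V)-L$ is incompressible in $V-L$.*

*Proof.* Minimize $|S\cap L|$ among adapted $\sigma$-levels. The boundary of a compressing disc $E$ would bound a disc $E'\subset S\cap V$ meeting $L$. By Lemma 4.1(2), $(S-E')\cup E$ would be an adapted $\sigma$-level with fewer punctures. ∎

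## 5. Braided satellites

Let $J,C,V,P,L$ be as in Theorem A, for now without hypothesis (1) or (2).

A sphere meeting $V$ in fibres is a bridge sphere for $J$ if and only if it is one for $L$. Indeed, the tangles of $L$ are obtained from those of $J$ by replacing some arcs with parallel copies. This defines a map
$$s=s_V:\mathcal B(J)\to\mathcal B(L).$$
It is well defined because an isotopy of spheres transverse to $J$ is transverse to $L$ once $P$ is shrunk radially close enough to $C$. Likewise, a height function $f$ for $J$ is one for $L$ when $P$ is close enough to $C$, and then $[f]_L=s([f]_J)$.

The map $s$ commutes with perturbing or deleting components other than $C$. A kink on $C$ becomes one kink on each strand of $P$, these lying in parallel planes. So $s$ preserves order.

**Lemma 5.1.** *Let $\mathcal D$ be a disjoint union of meridian discs of $V$, transverse to $P$, with $\mathcal D-P$ incompressible in $V-P$. Then an isotopy of $(V,P)$ takes $\mathcal D$ to a union of fibres.*

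*Proof.* The exterior of $P$ in $V$ fibres over the circle. Each disc gives a connected incompressible surface in it that is homologous to the fibre, since both are dual to the generator of $H^1(V)$. Such a surface is isotopic to the fibre [Th]. Make one disc a fibre and cut along it. The others are then horizontal in the resulting product, up to isotopy [Wa, §3]. ∎

**Proposition 5.2.** *If $\sigma\in\mathcal B(L)$ has a representative adapted to $V$, then $\sigma\ge s(\tau)$ for some $\tau\in\mathcal B(J)$.*

*Proof.* By Corollary 4.3 and Lemma 5.1, some adapted $\sigma$-level $S$ meets $V$ in fibres. It is a bridge sphere for $J$, hence for $L$. Lemma 4.1(1) gives $[S]\le\sigma$. ∎

**Proof of Theorem A(1).** If $C$ is knotted, $V$ is the only solid torus bounded by $\partial V$. Theorem 4.2 and Proposition 5.2 show that every $\sigma$ satisfies $\sigma\ge s(\tau)$ for some $\tau$.

Since $s$ preserves order, we may take $\tau$ unperturbed. If $\sigma$ is unperturbed, then $\sigma=s(\tau)$. This gives the last assertion. ∎

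## 6. Unknotted components

Write $S^3=\{|z|^2+|w|^2=1\}=V\cup_TW$, where $T=\{|z|=|w|\}$ and the solid tori $V,W$ have cores $C=\{w=0\}$ and $A=\{z=0\}$.

**Proposition 6.1.** *Let $K\subset T$ be the $(p,q)$-cable of $C$ with $1\le p\le|q|$. Let $Z$ be a possibly empty sublink of $C\cup A$. Regard $K\cup Z$ as a braided satellite of $C\cup(Z\cap A)$ by pushing $K$ into $V$. Then $\mathcal B(K\cup Z)$ has a least element $s_V(\lambda)$, where $\lambda$ has one bridge on each component.*

*Proof.* Let $\lambda$ denote the class of $\ell=\operatorname{Re}(z+w)$ on any nonempty sublink of $C\cup A$. Assume for now that $\lambda$ is the least element for both $C\cup(Z\cap A)$ and $A\cup(Z\cap C)$.

*Doubling.* Let $\sigma=[f]$. Take radial push-offs $K_V\subset V$ and $K_W\subset W$ so close to $K$ that $f$ stays Morse during both pushes. Then $f$ is a height function for
$$L^+=K_V\cup K_W\cup Z,$$
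and deleting either copy of $K$ takes $[f]_{L^+}$ to $\sigma$.

The link $L^+$ meets both $V$ and $W$ in closed braids. By Theorem 4.2 and Proposition 5.2, $[f]_{L^+}\ge s_V(\tau)$ or $[f]_{L^+}\ge s_W(\tau)$ for some $\tau$. Delete $K_W$ in the first case and $K_V$ in the second. By our assumption,
$$\sigma\ge s_V(\lambda)\quad\text{or}\quad\sigma\ge s_W(\lambda).$$

*Comparison.* We show $s_W(\lambda)\ge s_V(\lambda)$. These are the classes of $\ell$ when $K$ is pushed radially close to $A$ and to $C$, respectively. So it suffices to show that the radial isotopy from $A$ towards $C$ is admissible.

Put $(a,b)=(p,q)/\gcd(p,q)$. During this isotopy each component of $K$ has the form
$$\theta\mapsto\big(re^{ia\theta},\,r'e^{i(b\theta+\phi)}\big).$$
After rotating $K$ slightly, we may assume on each component that $\sin a\theta$ and $\sin(b\theta+\phi)$ have no common zero. This also keeps $K$ off the poles. If $|b|=a$, then $\ell$ restricts to a nonzero sinusoid throughout, and the isotopy is neutral.

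If $|b|>a$, put $r'/r=e^{-(b^2-a^2)t}$, so that $K$ moves towards $C$ as $t$ increases. On the component, $\ell$ is a positive multiple of
$$u(\theta,t)=e^{-a^2t}\cos a\theta+e^{-b^2t}\cos(b\theta+\phi).$$
Its derivative $v=u_\theta$ satisfies $v_t=v_{\theta\theta}$. Since $a^2\ne b^2$, the equations $v=v_{\theta\theta}=0$ would force both sines to vanish. So at a degenerate critical point $(\theta_0,t_0)$ we have $v_t=v_{\theta\theta}=\kappa\neq0$, and
$$v=\kappa\big((t-t_0)+\tfrac12(\theta-\theta_0)^2\big)+\text{higher terms}.$$
Such points are isolated, and each is a death. The cores do not move, so the isotopy is admissible.

*The assumption.* It holds when $Z=\emptyset$, by Otal's theorem. The case $p=q=2$, $Z=\emptyset$ then shows that the Hopf link has a least element with two bridges. This must be $\lambda$, so the assumption always holds. ∎

**Proof of Theorem A(2).** We may assume that $C$ is unknotted, with complementary solid torus $W$. By Theorem 4.2 and Proposition 5.2, we need only treat a class $\sigma$ with a representative $S$ adapted to $W$.

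Then $S$ is a bridge sphere for $P\cup A$, where $A$ is a core of $W$. By Proposition 6.1, its class in $\mathcal B(P\cup A)$ is obtained from $s_V(\lambda)$ by perturbations on $A$ followed by perturbations on $P$. Those on $A$ commute with $s_V$. So there are a sphere $S_1$ meeting $V$ in fibres and an ambient isotopy $\psi_t$ preserving $P\cup A$ with this property: $S$ is obtained from $S_0=\psi_1(S_1)$ by inserting kinks on $P$ inside $V'=\psi_1(V)$.

The solid torus $V'$ misses $A$, and $S$ meets $W$ in meridian discs. Compose $\psi_t$ with a radial expansion away from $A$ that preserves $S$ and fixes $P$. This arranges $V'\cap W=\emptyset$. The link $L$ itself has not been moved. Now $W$ and the closure of $S^3-V'$ are nested tubular neighbourhoods of $A$, so $V-V'$ is a collar disjoint from $L$.

The kinks miss $L\cap W$. Hence $S_0$ is a bridge sphere for $L$, and $[S_0]\le\sigma$. It meets $V'$ in meridian discs, each with as many punctures as $P$ has strands. These are incompressible, since a compression would give a meridian disc with fewer punctures than the winding number. Expand $V'$ to $V$ across the collar and apply Lemma 5.1. This shows that $[S_0]=s(\tau)$ for some $\tau$. The last assertion follows as in case (1). ∎

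**Proof of Theorem B.** The first case is Proposition 6.1, after exchanging $V$ and $W$ if necessary.

For a plane curve singularity, choose coordinates in which $x=0$ is not tangent to the curve. Then all exponents in the Puiseux series $y=\sum a_rx^r$ of its branches are at least $1$. The link is built from the unknot by repeatedly replacing the knot $C$ of a truncated series with a cable of $C$, with or without $C$ itself [EN, Appendix to Chapter I].

If the truncation has a non-integral exponent, then $C$ is a nontrivial iterated torus knot. Otherwise $C$ is unknotted, and the slope $q/p$ of the cable is the next exponent, which is at least $1$. So Theorem A applies at every step, and the number of unperturbed classes remains one.

The final statement follows from Lemma 2.1. ∎

**Proof of Theorem E.** Put $m=a-1$ and $n=b-1$. Let $K_1\subset V$ be the $(m,1)$-cable of $C$, and $K_2\subset W$ the $(n,1)$-cable of $A$. The exterior of $L=K_1\cup K_2$ is a union of two cable spaces.

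By Proposition 6.1, each of $C\cup K_2$ and $K_1\cup A$ has a least class, with one bridge on each component. Their images $\sigma_1,\sigma_2$ under $s_V,s_W$ have $(m,1)$ and $(1,n)$ bridges on $(K_1,K_2)$. By Theorem 4.2 and Proposition 5.2, every class in $\mathcal B(L)$ is $\ge\sigma_1$ or $\ge\sigma_2$. Since $m,n\ge2$, the bridge counts show that $\sigma_1$ and $\sigma_2$ are incomparable. They are therefore exactly the minimal elements. ∎

## 7. Connected sums and graph knots

The connected sum of bridge spheres of two oriented knots is formed at a marked puncture on each, the two punctures having opposite signs. Its equivalence class depends only on the equivalence classes of the marked spheres. We use the following theorem [Sb, Do, HS2, Sc]; see [Oz, §2.2].

> Every bridge sphere of a composite knot is a connected sum of bridge spheres of two nontrivial knots.

If the sum is unperturbed, so are both summands. Indeed, by Lemma 2.1 a kink in a summand can be chosen to avoid the marked puncture, and it then survives in the sum.

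Call a bridge sphere *braided* if the knot is a closed braid about an unknotted axis and the sphere is the union of two opposite pages.

**Lemma 7.1.** *A connected sum of two braided spheres is braided, and its equivalence class does not depend on the marked punctures.*

*Proof.* Rotating a braided sphere once about the axis is an isotopy that permutes the punctures of each sign transitively. So only the signs of the marked punctures could matter.

Let the braids be $\beta_1,\beta_2$, with $n_1,n_2$ strands. Form the closed braid on $n_1+n_2-1$ strands with $\beta_1$ on the first $n_1$ strands near page $0$, and $\beta_2$ on the last $n_2$ strands near page $\pi$. The standard decomposing sphere meets each page in an arc, and meets the knot on pages $\pi/2$ and $3\pi/2$. It exhibits the union of pages $0$ and $\pi$ as a connected sum of the two given spheres.

Reversing the co-orientation reverses the signs of the marked punctures. It does not change the class of any of the three spheres, as rotation by $\pi$ shows. So both choices of sign give this braided sphere. ∎

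Thus $\#$ is a well-defined commutative operation on equivalence classes of braided spheres. It is associative, as one sees by using two different punctures on the middle summand.

We also need the standard fact that a braided satellite knot with at least two strands and nontrivial companion is prime. Let a decomposing sphere meet the incompressible torus $\partial V$ minimally. An innermost disc would be a once-punctured meridian disc of $V$, which is impossible. So the sphere bounds a ball in $V$. This ball lifts to $\mathbb R\times D^2$, where the braid lifts to straight lines, so its arc is unknotted.

It follows that the prime factors of any member of $\mathcal G$ belong to $\mathcal G$.

**Proof of Theorem C.** We show by induction on genus that all unperturbed bridge spheres of $K\in\mathcal G$ are equivalent to one braided sphere $\sigma_K$, and that
$$\sigma_K=\sigma_{K_1}\#\cdots\#\sigma_{K_r},$$
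where the $K_i$ are the prime factors of $K$. For torus knots this is Proposition 6.1.

Suppose $K$ is a braided satellite, with at least two strands, of $J\in\mathcal G$. Then $J$ has smaller genus. By Theorem A, each unperturbed class is $s(\tau)$ with $\tau$ equivalent to $\sigma_J$. A diffeomorphism giving this equivalence preserves the orientations and the preferred framing of $J$. So it can be taken to be the identity on $V$, and it then carries $s(\tau)$ to $s(\sigma_J)$. The latter is braided, because a thin braided satellite of a closed braid is a closed braid about the same axis.

Suppose $K$ is composite. An unperturbed sphere is a sum of unperturbed spheres of nontrivial knots $K',K''$. These lie in $\mathcal G$ and have smaller genus. By induction and Lemma 7.1, the sphere is equivalent to
$$\sigma_{K'}\#\sigma_{K''}=\sigma_{K_1}\#\cdots\#\sigma_{K_r}.$$
This class is braided, and by uniqueness of prime factorization it depends only on $K$.

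Every bridge sphere of $K$ is therefore equivalent to an iterated perturbation of $\sigma_K$. By Lemma 2.1 it is determined by its number of bridges. ∎

## 8. Whitehead doubles

Let $P\subset V$ be a twisted Whitehead pattern. It is obtained by gluing together the two ends of a cylinder containing a clasp, which is a rational tangle.

**Lemma 8.1.** *Let $\mathcal D$ be a nonempty disjoint union of meridian discs with $\mathcal D-P$ incompressible in $V-P$. Then each disc meets $P$ twice, and $\mathcal D$ cuts $(V,P)$ into rational tangles, all but one of which are 2-braids.*

*Proof.* Let $M$ be the double cover of $V$ branched over $P$ in which $\partial V$ lifts to two tori. The clasp lifts to a solid torus, and its end discs lift to annuli winding twice around it. So $M$ is Seifert fibred over an annulus with one exceptional fibre, and meridians of $V$ lift to regular fibres. Essential surfaces in $M$ are vertical or horizontal. In particular, every closed incompressible surface of positive genus is a boundary-parallel torus, and separates the two boundary components.

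A *cut disc* for a surface transverse to $P$ is a disc that meets $P$ once and meets the surface exactly in its boundary, where this curve bounds no once-punctured disc in the surface. We use two facts about incompressible surfaces.

- If there is no cut disc, the lift to $M$ is incompressible. This is the equivariant loop theorem [MY].
- Surgery along a cut disc preserves incompressibility. The old surface is recovered by attaching a thin tube along $P$, and any compressing disc misses such a tube.

Suppose $V$ contains an incompressible sphere with at least four punctures, and take one with the fewest. It has no cut disc, since surgery would give such spheres with fewer punctures. So its lift is incompressible and has positive genus. But the lift bounds the preimage of a ball, so it does not separate the boundary tori. Hence there is no such sphere.

It follows that no component of $\mathcal D$ has a cut disc, since surgery would split off such a sphere. Each component therefore lifts to an essential surface whose boundary consists of one fibre on each boundary torus. This surface cannot be horizontal, so it is a vertical annulus, and the disc has two punctures.

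These annuli cut $M$ into fibred solid tori, only one of which contains the exceptional fibre. A two-string tangle whose double branched cover is a solid torus is rational [Li]. When the lifted end discs are longitudinal annuli, it is a 2-braid. ∎

**Proof of Theorem D.** For a braided satellite with $n$ strands, Theorem A shows that every unperturbed sphere has $n\,b(J)$ bridges. So all of them are minimal.

Let $L$ be a twisted Whitehead double of $J$, and let $\sigma\in\mathcal B(L)$ be unperturbed. Theorem 4.2 and Corollary 4.3 give a $\sigma$-level $S$ adapted to $V$ whose discs satisfy Lemma 8.1.

Enlarge each cylinder of $V-S$ by a neighbourhood of a bridge disc for its core, choosing these discs disjoint on each side of $S$. This only adds a collar along the side of the cylinder. It exhibits each tangle of $L$ as a boundary sum of rational tangles, along discs missing $L$. Hence $S$ is a bridge sphere for $L$, and Lemma 4.1(1) gives $\sigma=[S]$.

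Suppose $S$ were perturbed as a bridge sphere of $J$. By Lemma 2.1 it would have a kink whose two bridges both lie in cylinders carrying 2-braids. There $L$ consists of two parallel copies of $J$, so $S$ would be perturbed for $L$. Thus $S$ is unperturbed for $J$, and $\sigma$ has $2b(J)$ bridges. So $L$ is destabilizable.

Finally, suppose the prime factors $K_i$ of a knot are destabilizable. By the decomposition in Section 7 and induction, each unperturbed sphere of the knot has $1+\sum_i(b(K_i)-1)$ bridges, so the knot is destabilizable. Torus knots, 2-bridge knots, braided satellite knots with at least two strands, and Whitehead doubles (which have genus one) are all prime. The last assertion now follows by induction on the construction, starting from Proposition 6.1 and [Ot2]. ∎

## References

[Do] H. Doll, *A generalized bridge number for links in 3-manifolds*, Math. Ann. 294 (1992).

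[EN] D. Eisenbud and W. Neumann, *Three-dimensional link theory and invariants of plane curve singularities*, Ann. of Math. Studies 110 (1985).

[Go] C. McA. Gordon, *Dehn surgery and satellite knots*, Trans. Amer. Math. Soc. 275 (1983).

[HS1] C. Hayashi and K. Shimokawa, *Heegaard splittings of trivial arcs in compression bodies*, J. Knot Theory Ramifications 10 (2001).

[HS2] C. Hayashi and K. Shimokawa, *Thin position of a pair (3-manifold, 1-submanifold)*, Pacific J. Math. 197 (2001).

[JKOT] Y. Jang, T. Kobayashi, M. Ozawa and K. Takao, *A knot with destabilized bridge spheres of arbitrarily high bridge number*, J. London Math. Soc. 93 (2016); arXiv:1501.06263.

[Le] J. H. Lee, *Nonminimal bridge position of 2-cable links*, Michigan Math. J. 73 (2023); arXiv:2009.04653.

[Li] W. B. R. Lickorish, *Prime knots and tangles*, Trans. Amer. Math. Soc. 267 (1981).

[MY] W. Meeks and S.-T. Yau, *The equivariant Dehn's lemma and loop theorem*, Comment. Math. Helv. 56 (1981).

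[Ot1] J.-P. Otal, *Présentations en ponts du nœud trivial*, C. R. Acad. Sci. Paris 294 (1982).

[Ot2] J.-P. Otal, *Présentations en ponts des nœuds rationnels*, in Low-dimensional topology, London Math. Soc. Lecture Note Ser. 95 (1985).

[Oz] M. Ozawa, *Non-minimal bridge positions of torus knots are stabilized*, arXiv:1006.1026.

[OT] M. Ozawa and K. Takao, *A locally minimal, but not globally minimal bridge position of a knot*, arXiv:1203.1119.

[PR] P. Pongtanapaisan and D. Rodman, *Bridge positions of links that cannot be monotonically simplified*, arXiv:2412.04621.

[Sb] H. Schubert, *Über eine numerische Knoteninvariante*, Math. Z. 61 (1954).

[Sc] J. Schultens, *Additivity of bridge numbers of knots*, Math. Proc. Cambridge Philos. Soc. 135 (2003); arXiv:math/0111032.

[So] T. Soma, *The Gromov invariant of links*, Invent. Math. 64 (1981).

[Th] W. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59, no. 339 (1986).

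[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).

[Z1] A. Zupan, *Properties of knots preserved by cabling*, arXiv:1010.3220.

[Z2] A. Zupan, *Uniqueness of higher genus bridge surfaces for torus knots*, Math. Proc. Cambridge Philos. Soc. 159 (2015); arXiv:1305.7487.
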